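# Charmonium suppression in $pA$ collisions from a color octet of finite lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The suppression of charmonium at large $x_F$ in proton-nucleus collisions requires an unphysically short color octet lifetime if it is due to absorption. It is now commonly attributed to fully coherent energy loss, which has been calculated for an octet that lives forever. We calculate this loss for an arbitrary distribution of the lifetime $\tau$, at order $\alpha_s$ in the soft limit and to all orders in nuclear rescattering. For exponential decay with width $\Gamma$, the spectrum is the average of two known spectra in which the momentum broadening $\ell$ is replaced by $\sqrt{\ell^2+\Gamma^2}\pm\Gamma$. A mean lifetime of 0.3 fm reduces the loss by about 30% at Fermilab energy. For any decay law the loss obeys a sharp bound proportional to the mean lifetime. If energy loss causes the $x_F$ dependence seen by E866/NuSea, these data therefore limit the lifetime from below, at about 0.1 fm, or 0.2–0.3 fm for exponential decay.

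## I. Introduction

Charmonium can serve as a signal of the quark-gluon plasma [1] only if its suppression in ordinary nuclei is understood. An important input is the time for which the $c\bar c$ pair remains a color octet, estimated at 0.25–0.3 fm in its rest frame [2].

Arleo, Gossiaux, Gousset and Aichelin [3] analyzed the E866/NuSea data [4] in a scenario where the octet is absorbed by nucleons until it neutralizes its color. Their fit gave $\tau=0.02$ fm, and a qualitative argument gave $\tau<0.06$ fm. They concluded that so short a time casts doubt on the scenario. Absorption also predicts a scaling in $x_2$ which the data violate [4,5].

Arleo and Peigné [6] later described the same data by fully coherent energy loss. This radiation results from the interference of emissions before and after the nucleus. Its theory has been developed in the opacity expansion and the dipole formalism [7–9], and beyond logarithmic accuracy for $2\to2$ processes [10].

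These calculations count the gluons present at infinite time. Their application to charmonium assumes that the octet outlives the formation of the gluons, which for the mean loss means $\ell\tau\gg1$. Section 2.3 of Ref. [6] states this condition and notes that in practice $\ell\simeq0.7$ GeV $\sim1/\tau$. It argues that the suppression is nevertheless dominated by gluons which form early enough. To our knowledge, the dependence on $\tau$ has not been calculated.

Here we obtain this dependence in closed form, with the spectrum of Ref. [6] as the limit $\tau\to\infty$. Two ideas are borrowed. That a leading particle stops losing energy when its color is neutralized has been used for charmonium inside nuclei [2] and for vacuum radiation in jets [11]. Interference between the production and decay stages of an unstable charge, and its cancellation in inclusive quantities, is known from top quark physics [12].

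## II. Model for the energy loss of a decaying octet

We work in the nucleus rest frame and in the gauge $A^+=0$. Energies and times denote light-cone components. The assumptions are the following.

(a) A parton of energy $E$ fuses with a parton of one nucleon into a pointlike octet of mass $M$, whose transverse momentum is small compared to $M$. We write $\gamma=E/M$.

(b) The nucleus is thin, $L\ll\gamma\tau$ and $L\ll\gamma/\ell$. This is relaxed in Section V.

(c) Radiation is treated at order $\alpha_s$ in the soft limit, which requires $\ell,\,1/\tau\ll M$.

(d) At proper time $\tau$ the octet emits a gluon and becomes a singlet. The singlet keeps a fraction $z$ of the octet's energy and no longer couples to soft gluons. The variables $\tau$ and $z$ are independent. Their distributions are arbitrary, but do not depend on the target or on the soft gluon field.

Assumptions (a)–(c) are the usual ones for coherent energy loss. Assumption (d) treats neutralization as a local event, as in Ref. [3]. For charmonium the emitted gluon is not hard, so (d) is a model assumption.

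Once the singlet exists, its momentum commutes with the Hamiltonian. All later evolution acts unitarily on unobserved particles and drops out of the inclusive cross section. The target supplies no light-cone energy. The charmonium therefore has energy $zE(1-\sum_ix_i)$, where the $x_i$ are the energy fractions of the soft gluons **present at the moment of neutralization**. We need the number of these gluons.

For a gluon of energy $\omega=xE$ and transverse momentum $\mathbf k$, write

$$
dN=\frac{\alpha_s}{\pi^2}\,\frac{dx}{x}\,d^2k\;|\psi|^2 . \tag{1}
$$

The square includes the sum over colors. Let $\mathcal A$ be the color matrix for production without radiation, with $\mathrm{tr}\,\mathcal A^\dagger\mathcal A=1$. Let $T_1^a$ and $T^a$ be the generators of the incoming parton and of the octet. The stationary gluon cloud of the octet is

$$
\psi_8^a=T^a\mathcal A\,\frac{\mathbf k}{k^2+x^2M^2}. \tag{2}
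$$

The incoming parton carries the massless cloud $T_1^b\,\mathbf k/k^2$. The nucleus multiplies it by the adjoint Wilson line $U(\mathbf r)$ at the transverse position of the gluon. Just behind the nucleus the amplitude is thus

$$
\psi_0^a(\mathbf r)=U^{ab}(\mathbf r)\,\mathcal A\,T_1^b\,\mathbf f(\mathbf r),
$$

where $\mathbf f$ is the Fourier transform of $\mathbf k/k^2$.

The difference from the stationary cloud propagates freely, with phase $(k^2+x^2M^2)t/2\omega$. At $t=\gamma\tau$ we have

$$
\psi(\tau)=\psi_8+e^{-i\kappa\tau}(\psi_0-\psi_8),\qquad
\kappa=\frac{k^2+x^2M^2}{2xM}, \tag{3}
$$

where $\kappa$ is the gluon energy in the rest frame of the pair. Hence

$$
|\psi|^2=|\psi_0|^2+2(1-\cos\kappa\tau)|\psi_8|^2
-2\,\mathrm{Re}\left[(1-e^{-i\kappa\tau})\,\psi_8^\dagger\psi_0\right]. \tag{4}
$$

After integration over $\mathbf k$ the first term is independent of the target, because $U$ is orthogonal. The second term does not involve the target. Only the third survives when two nuclei are compared.

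To evaluate it, write $\mathcal A=V_2HV_1$. Here $H$ is the hard vertex, with a sum over the color of the target parton understood. The Wilson lines $V_1$ and $V_2$ describe the path before and after it. Color conservation gives $\sum_c|T^cH-HT_1^c|^2=C_2$, the Casimir of the target parton. Therefore

$$
2\,\mathrm{tr}\,[H^\dagger T^cHT_1^c]=N_c+C_1-C_2=N_c
$$

for both $gg$ and $q\bar q$ fusion. The tensor $\mathrm{tr}\,[H^\dagger T^cHT_1^d]$ is invariant, hence proportional to $\delta^{cd}$. Moving the generators through $V_1$ and $V_2$ produces the adjoint line through the whole nucleus:

$$
\mathrm{tr}\,[\mathcal A^\dagger T^a\mathcal A\,T_1^b]=\frac{N_c}{2}\,\frac{U^{ab}(\mathbf 0)}{N_c^2-1}. \tag{5}
$$

The target thus enters only through the adjoint dipole amplitude

$$
S(r)=\frac{\langle U^{ab}(\mathbf r)U^{ab}(\mathbf 0)\rangle}{N_c^2-1}
=\langle e^{i\boldsymbol\ell\cdot\mathbf r}\rangle , \tag{6}
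$$

which defines the isotropic distribution of the broadening $\boldsymbol\ell$. Multiplication by $S$ shifts the incoming cloud to $(\mathbf k-\boldsymbol\ell)/(\mathbf k-\boldsymbol\ell)^2$. Its average over the direction of $\boldsymbol\ell$ is $\Theta(k-\ell)\,\mathbf k/k^2$. We obtain

$$
\langle\psi_8^\dagger\psi_0\rangle=\frac{N_c}{2}\,\frac{\mathrm{Prob}(\ell<k)}{k^2+x^2M^2}.
$$

## III. Results

We compare a heavy nucleus $A$ with a light one $B$, and define

$$
G(k)=\mathrm{Prob}_A(\ell>k)-\mathrm{Prob}_B(\ell>k).
$$

For the inequalities below we assume $G\ge0$. This holds for Gaussian distributions, and for the fixed values $\ell^2=\hat qL$ used in Ref. [6]. Inserting the interference term into Eq. (1) gives the spectrum of the induced energy loss of the charmonium:

$$
\boxed{\;x\frac{dI}{dx}=\frac{N_c\alpha_s}{\pi}\int_0^\infty\frac{dk^2\,G(k)}{k^2+x^2M^2}\;\overline{(1-\cos\kappa\tau)}\;} \tag{7}
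$$

The bar denotes the average over lifetimes. This spectrum is non-negative.

Unitarity fixes the virtual correction to be minus the integral of Eq. (7). The fraction $z$ only shifts the rapidity, in the same way for both targets. The ratio of cross sections per nucleon at charmonium energy $E_\psi$ is therefore, to order $\alpha_s$,

$$
R=1-\int dx\,\frac{dI}{dx}\,[1-h(x)]. \tag{8}
$$

Here $h(x)$ is the rapidity spectrum on target $B$ at energy $E_\psi/(1-x)$, normalized to $h(0)=1$.

Let $\Delta\langle X\rangle$ be the average of $X(\ell)$ in $A$ minus that in $B$. Then $\int dk^2\,G\,dX/dk^2=\Delta\langle X\rangle$. At fixed $x$ the measure in Eq. (7) is $d\kappa/\kappa$. For a fixed lifetime, as in Ref. [3], we find

$$
x\frac{dI}{dx}=\frac{N_c\alpha_s}{\pi}\,
\Delta\left\langle\mathrm{Cin}\!\left(\tau\,\frac{\ell^2+x^2M^2}{2xM}\right)\right\rangle,
\qquad \mathrm{Cin}(u)=\int_0^u\frac{1-\cos v}{v}\,dv . \tag{9}
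$$

For exponential decay with $\Gamma=1/\bar\tau$, the lifetime average is $\kappa^2/(\kappa^2+\Gamma^2)$ and the $\kappa$ integral gives $\frac12\ln(\kappa^2+\Gamma^2)$. The argument factorizes:

$$
(\ell^2+x^2M^2)^2+4\Gamma^2x^2M^2=(x^2M^2+\ell_+^2)(x^2M^2+\ell_-^2),
\qquad \ell_\pm=\sqrt{\ell^2+\Gamma^2}\pm\Gamma .
$$

Terms independent of $\ell$ cancel between the two targets, so

$$
\boxed{\;x\frac{dI}{dx}=\frac{N_c\alpha_s}{2\pi}\sum_\pm
\Delta\left\langle\ln\left(1+\frac{\ell_\pm^2}{x^2M^2}\right)\right\rangle\;} \tag{10}
$$

At $\Gamma=0$ this is the spectrum of Refs. [6,9]. At finite $\Gamma$ it is the average of two such spectra, and at every $x$ it increases with $\bar\tau$.

We turn to the mean fractional loss $\epsilon=\int dx\,x\,dI/dx$. In the soft limit the integral may be extended to infinity. Put $x=(k/M)e^y$, so that $\kappa=k\cosh y$, and use

$$
\frac{1-\cos\kappa\tau}{\kappa}=\int_0^\tau d\tau'\sin\kappa\tau',\qquad
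\int_{-\infty}^{\infty}dy\,\sin(b\cosh y)=\pi J_0(b)\quad(b>0). \tag{11}
$$

Equation (7) becomes

$$
\epsilon=\frac{N_c\alpha_s}{2M}\int dk^2\,G(k)\;\overline{\int_0^\tau d\tau'\,J_0(k\tau')} . \tag{12}
$$

For exponential decay the Laplace transform of $J_0$ yields

$$
\epsilon=\frac{N_c\alpha_s}{M}\,\Delta\left\langle\sqrt{\ell^2+\Gamma^2}\right\rangle , \tag{13}
$$

which also follows by integrating Eq. (10). Since $J_0\le1$, every decay law satisfies

$$
\boxed{\;\epsilon\le\frac{N_c\alpha_s}{2M}\,\Delta\langle\ell^2\rangle\,\bar\tau\;} \tag{14}
$$

The coefficient is optimal, because equality is approached for $\ell\tau\to0$. For gluon fusion, $\Delta\langle\ell^2\rangle$ is the measurable difference in transverse momentum broadening of the pair.

*Is the result gauge invariant?* The number of gluons at a finite time depends on the gauge, but the kinetic momentum of the octet does not. Equation (12) says that each target exerts on the pair, in its rest frame, the drag force

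$$
F(\tau)=N_c\alpha_s\left\langle\int_0^\ell k\,dk\,J_0(k\tau)\right\rangle
=-N_c\alpha_s\,\frac{S'(\tau)}{\tau}. \tag{15}
$$

This can be checked against the classical Yang-Mills solution for a weak projectile on a dense target [13]. There the longitudinal chromoelectric field starts, up to a sign convention, from $gT_1^b\,\mathbf r\cdot\nabla U^{ab}/2\pi r^2$. Each transverse mode then evolves with a factor $J_0(k\tau)$. Multiplying by $gT^a$ and using Eq. (5) gives the initial profile $N_c\alpha_s\langle\int_0^\ell k\,dk\,J_0(kr)\rangle$. Evolving it and setting $r=0$ reproduces Eq. (15), including the normalization.

## IV. The significance of the different time scales

The product $\ell\tau$ separates two regimes.

- $\ell\tau\gg1$. The force has died out before the octet decays, and $\epsilon=N_c\alpha_s\Delta\langle\ell\rangle/M$, as in Ref. [6].
- $\ell\tau\ll1$. The force is constant, and the lost energy is $\frac12N_c\alpha_s\Delta\langle\ell^2\rangle\gamma\tau$. It is proportional to the whole distance traveled as an octet, including the part behind the nucleus. For $\tau\sim1/M$ the fraction $\epsilon$ falls to order $\ell^2/M^2$. A promptly formed singlet thus has no coherent loss of order $\ell/M$.

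In both regimes $\epsilon$ has no explicit dependence on $\gamma$. Unlike absorption, a finite lifetime does not lead to $x_2$ scaling here.

Fermilab data lie between the two regimes. We take $\alpha_s=0.5$ and $\hat q=0.075$ GeV$^2$/fm [6], with $L=\frac32\times1.12\,A^{1/3}$ fm [14]. The fixed values $\ell^2=\hat qL$ are then $\ell_{\rm W}=0.85$ GeV and $\ell_{\rm Be}=0.51$ GeV. Equation (13) gives the following reduction.

| $\bar\tau$ (fm) | 0.1 | 0.2 | 0.3 | 0.5 | 1.0 |
|---|---|---|---|---|---|
| $\epsilon(\bar\tau)/\epsilon(\infty)$ | 0.32 | 0.56 | 0.71 | 0.86 | 0.96 |

The decay law matters: for a fixed lifetime of 0.3 fm, Eq. (12) gives 0.94 instead of 0.71.

A steep production spectrum does not remove the correction. It is true that Eq. (10) becomes independent of $\Gamma$ for $x\ll\ell_-/M$, as anticipated in Ref. [6]. The suppression, however, counts all gluons above a small value of $x$.

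To count them, write $\ell_\pm=\ell e^{\pm\eta}$ with $\sinh\eta=\Gamma/\ell$, and let $\phi(u)=\ln(1+e^{2u})$. Since

$$
\int du\,[\phi(u+\eta)+\phi(u-\eta)-2\phi(u)]=\eta^2\!\int du\,\phi''=2\eta^2,
$$

the number of missing gluons is

$$
\int(dI_{\Gamma=0}-dI_\Gamma)=\frac{N_c\alpha_s}{\pi}\left(\langle\eta^2\rangle_B-\langle\eta^2\rangle_A\right). \tag{16}
$$

For $\bar\tau=0.3$ fm this equals 0.31. If the spectrum (10) is exponentiated, it raises $R$ by a factor that tends to $e^{0.31}\simeq1.4$ for a very steep spectrum.

*What happens after neutralization?* Suppose that the neutralizing gluon is much harder than the induced one and leaves at polar angle $\theta$ in the pair rest frame. Its cloud is

$$
\psi_g^a=T^a\mathcal A\,\frac{\mathbf k-\mathbf p}{(\mathbf k-\mathbf p)^2},\qquad p=xM\tan\frac\theta2 .
$$

The amplitude radiated at infinite time is $\psi(\tau)-\psi_g$. The target-dependent part of its square is linear in $\psi_g$, so we may average $\psi_g$ over directions. The azimuthal average gives $\Theta(k-p)\,\mathbf k/k^2$. For isotropic emission, $p<k$ has probability $k^2/(k^2+x^2M^2)$. The average of $\psi_g$ is therefore $\psi_8$, and by Eq. (3) the lifetime drops out.

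The total induced radiation is then that of Ref. [6] for every $\tau$. Its difference from Eq. (7) is supplied by the unobserved gluon. The radiation spectrum of the complete final state can therefore not be identified with the energy loss of the charmonium.

## V. Sensitivity to the nuclear size

For short lifetimes $\gamma\tau$ becomes comparable to $L$. We now show, at first order in opacity, that Eq. (14) changes little even if the pair neutralizes inside the nucleus.

Put the hard vertex at $t=0$ and let $T=\gamma\tau$. The standard formula for radiation in a medium [15], with the emission times in the amplitude and its conjugate restricted to $t_1<t_2<T$, reads

$$
\omega\frac{dN}{d\omega}=\frac{2\alpha_s}{\omega^2}\,\mathrm{Re}\int dt_1dt_2\;c\,e^{-i\mu\omega}K . \tag{17}
$$

The color factor $c$ is $C_1\le N_c$ if both times are negative, $N_c/2$ if their signs differ, and $N_c$ if both are positive. The mass enters through $\mu=[\max(t_2,0)-\max(t_1,0)]/2\gamma^2$.

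Consider a scattering with transfer $\mathbf q$ at a time $s$ between $t_1$ and $t_2$, and set $a=s-t_1$, $b=t_2-s$. It changes the kernel by $K(q)-K(0)$, where

$$
K(q)=\int\frac{d^2k}{(2\pi)^2}\,\mathbf k\cdot(\mathbf k-\mathbf q)\,
e^{-i[a(\mathbf k-\mathbf q)^2+bk^2]/2\omega}
=-\frac{\omega^2}{\pi(a+b)^2}\left(1-\frac{i\beta}{\omega}\right)e^{-i\beta/\omega}
$$

and $\beta=q^2ab/2(a+b)$. The $\omega$ integral follows from the second identity in Eq. (11) and its integral over $\beta$. The energy lost because of this scattering is

$$
\delta E=\alpha_sq^2\int dt_1dt_2\;c\,W\,\frac{ab}{(a+b)^3}. \tag{18}
$$

For $t_2>0$ we have $W=J_0(w)+2J_1(w)/w\le2$, with $w=2\sqrt{\beta\mu}$. For $t_2<0$ we have $\mu=0$, and the elementary integral gives $W=1$. At $s=0$ the identity $(w^3J_1)'=w^3J_0+2w^2J_1$ reduces Eq. (18) to the work of the force (15) with $\ell=q$.

The integral of $ab/(a+b)^3$ over all $a>0$ is $1/2$, and over $0<a<s$ it is $s^2/2t_2^2$. Hence

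$$
\delta E\le\frac{N_c\alpha_sq^2}{2}\times
\begin{cases}
T+|s|, & s<0,\\
T-s^2/T, & 0<s<T,\\
0, & s>T.
\end{cases} \tag{19}
$$

In a uniform slab with a uniformly distributed production point, the density of scatterers at $s$ is proportional to $\max(1-|s|/L,0)$. This increases with $L$, so the bound also applies to the difference of two targets. Bounding the last two cases by $T$ and summing over scatterings gives

$$
\epsilon\le\frac{N_c\alpha_s}{2M}\,\Delta\langle\ell^2\rangle
\left(\bar\tau+\frac{L_A+L_B}{6\gamma}\right). \tag{20}
$$

For W and Be at the Fermilab point used below, $\gamma\simeq127$ and the additional term is 0.017 fm.

## VI. Color octet lifetime

We now convert the bound on the loss into a bound on $\bar\tau$. Following Ref. [6], we use

$$
\frac{d\sigma}{dy}\propto(1-x')^n,\qquad x'=\sqrt{x_F^2+4M^2/s},
$$

with $n=4.5$ at $\sqrt s=38.7$ GeV. We take $M=3.1$ GeV.

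Let $\zeta=(x_F+x')/2$ be the energy fraction of the charmonium. The second derivative of $h(x)$ has the sign of $(n-1)x_F^2-2\zeta(1-x')$, evaluated at the shifted energy. Since $\zeta\le x'$, the subtracted term is at most $1/2$. Thus $h$ is convex for $x_F\ge0.38$, and

$$
1-h(x)\le\min(\nu x,1),\qquad \nu=-h'(0)=\frac{nx_F}{1-x'} .
$$

Equation (8) then gives

$$
1-R\le\int dx\,\frac{dI}{dx}\,\min(\nu x,1)\le\nu\epsilon . \tag{21}
$$

The function $\min(\nu x,1)$ is increasing and subadditive. Equation (21) therefore also holds for any multiple emission scheme whose inclusive spectrum is $dI/dx$ and whose total loss is at most $\sum_ix_i$. Independent emission is one example. Combining it with Eq. (14), we find for any decay law

$$
\boxed{\;\bar\tau\ge\frac{2M\,(1-R)}{\nu\,N_c\alpha_s\,\Delta\langle\ell^2\rangle}\;} \tag{22}
$$

For exponential decay the first inequality in Eq. (21) gives a stronger limit. By Eq. (10), the integral equals $(N_c\alpha_s/2\pi)\sum_\pm\Delta\langle\Phi(\nu\ell_\pm/M)\rangle$, with

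$$
\Phi(b)=\int_0^\infty\frac{du}{u}\min(u,1)\ln\left(1+\frac{b^2}{u^2}\right),\qquad
\Phi'(b)=2\arctan\frac1b+\frac{\ln(1+b^2)}{b}.
$$

Since $\Phi''=-\ln(1+b^2)/b^2<0$, fixed values of $\ell_A$ and $\ell_B$ give

$$
1-R\le\frac{\nu\epsilon}{2\pi}\sum_\pm\Phi'\!\left(\frac{\nu\ell_{B\pm}}{M}\right), \tag{23}
$$

with $\epsilon$ from Eq. (13).

With $\sigma_A\propto A^\alpha$, E866/NuSea found $\alpha=0.852(5)$ at $x_F=0.481$ and $\alpha=0.955(2)$ at $x_F=0.075$ [4]. We assign all of the latter suppression to other effects, assumed independent of $x_F$. Energy loss must then provide

$$
R=(184/9)^{0.852-0.955}=0.733\qquad\text{at }\nu=4.39 .
$$

Independent data on transverse momentum broadening give $\hat q=0.051$ GeV$^2$/fm if the pair crosses the nucleus as an octet, and $0.075$ GeV$^2$/fm if it is a singlet [14]. Both values refer to $x_2=10^{-2}$, close to that of this data point. The resulting lower limits on $\bar\tau$ are:

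| $\hat q$ (GeV$^2$/fm) | $\ell_{\rm W},\ \ell_{\rm Be}$ (GeV) | Any law, Eq. (22) | With nuclear size, Eq. (20) | Exponential, Eq. (23) |
|---|---|---|---|---|
| 0.075 | 0.85, 0.51 | 0.11 fm | 0.09 fm | 0.18 fm |
| 0.051 | 0.70, 0.42 | 0.16 fm | 0.14 fm | 0.27 fm |

For example, in the first row $\bar\tau=0.18$ fm gives $\nu\epsilon=0.378$ and $\Phi'=1.35,\ 2.98$. Hence $1-R\le0.261$, below the required 0.267. Shorter lifetimes are excluded as well, because Eq. (10) is monotonic in $\bar\tau$.

The inequalities follow from the model, but these numbers are leading-order estimates. The experimental errors change them by about 10%. The limit (22) scales as $(1-R)/\alpha_s$, so it is halved if shadowing or absorption supplies half of $1-R$. Corrections to the soft limit may also be sizable at 0.1 fm, where $M\tau$ is only 1.6.

## VII. Conclusion

We have calculated the coherent energy loss of charmonium for an arbitrary color octet lifetime, which removes the condition $\ell\tau\gg1$ of earlier work. The result is Eq. (7), with the closed forms (9) and (10) and the sharp bound (14). It rests on a pointlike pair, local neutralization and one soft gluon. We have not refitted the data.

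The result reverses the constraint on the lifetime. With absorption, the suppression at large $x_F$ demanded $\tau<0.06$ fm [3]. With energy loss, the same data demand $\bar\tau\gtrsim0.1$ fm, or $0.2$–$0.3$ fm for exponential decay. These limits are compatible with theoretical estimates.

The lifetime correction is about 30% at Fermilab energy for exponential decay with $\bar\tau=0.3$ fm. It decreases at collider energies, where $\ell$ is larger. It should therefore be included when a transport coefficient fitted to fixed-target data is used at RHIC and the LHC.

## References

[1] T. Matsui and H. Satz, Phys. Lett. B 178, 416 (1986).

[2] D. Kharzeev and H. Satz, Z. Phys. C 60, 389 (1993); Phys. Lett. B 356, 365 (1995).

[3] F. Arleo, P.-B. Gossiaux, T. Gousset and J. Aichelin, Phys. Rev. C 61, 054906 (2000), hep-ph/9907286.

[4] M. J. Leitch et al. (E866/NuSea), Phys. Rev. Lett. 84, 3256 (2000), nucl-ex/9909007.

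[5] P. Hoyer, M. Vänttinen and U. Sukhatme, Phys. Lett. B 246, 217 (1990).

[6] F. Arleo and S. Peigné, JHEP 03 (2013) 122, arXiv:1212.0434. The mechanism was identified by F. Arleo, S. Peigné and T. Sami, arXiv:1006.0818.

[7] S. Peigné, F. Arleo and R. Kolevatov, arXiv:1402.1671.

[8] T. Liou and A. H. Mueller, Phys. Rev. D 89, 074026 (2014), arXiv:1402.1647.

[9] S. Munier, S. Peigné and E. Petreska, Phys. Rev. D 95, 014014 (2017).

[10] G. Jackson, S. Peigné and K. Watanabe, arXiv:2312.11650.

[11] B. Z. Kopeliovich, J. Nemchik and I. Schmidt, hep-ph/0608044.

[12] V. A. Khoze, W. J. Stirling and L. H. Orr, Nucl. Phys. B 378, 413 (1992); V. S. Fadin, V. A. Khoze and A. D. Martin, Phys. Rev. D 49, 2247 (1994).

[13] A. Kovner, L. McLerran and H. Weigert, Phys. Rev. D 52, 3809 (1995); A. Dumitru and L. McLerran, Nucl. Phys. A 700, 492 (2002).

[14] F. Arleo and C.-J. Naïm, arXiv:2004.07188.

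[15] R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B 483, 291 (1997); B. G. Zakharov, JETP Lett. 63, 952 (1996); U. A. Wiedemann, Nucl. Phys. B 588, 303 (2000).
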